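\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Z}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\pot}{\mathcal H^{\rm pot}}
\newcommand{\sol}{\mathcal H^{\rm sol}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Large deviations for multiscale particle systems with local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

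\begin{document}
\begin{abstract}
We study $N$ diffusions in a medium of period $\epsilon$, with coefficients that also depend on the particles within distance $O(\epsilon)$, when $N\epsilon^d$ is of order one. The dynamics is in divergence form, and in general it is neither reversible nor of gradient type. We prove a full large deviations principle for the empirical measure of the trajectories, in every dimension and with no smallness condition on the interaction. The rate function is the value of a control problem. The local mean of the control is priced by the bulk diffusion matrix, and the remainder by the self-diffusion matrix. Propagation of chaos, the hydrodynamic limit and a nonlinear Dawson--G\"artner formula follow.
\end{abstract}
\maketitle

\section{Introduction}
This article proves a large deviations principle (LDP) for particles that diffuse in a two-scale medium and interact on the small scale of that medium. The particles move on the torus $\T$ according to
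\begin{equation}\label{sde}
dX^i_t=\Big[\frac1{2\pi_i}\dv_{x_i}(\pi_ia_i)+b_i\Big]dt+\sqrt{a_i^{\rm s}}\,dW^i_t,\qquad i=1,\dots,N,
\end{equation}
where the $W^i$ are independent Brownian motions and
\[
\pi_i=\pi(X^i_t/\epsilon),\quad a_i=a(X^i_t,\mu^N_t,X^i_t/\epsilon,\eta^i_t),\quad
\mu^N_t=\frac1N\sum_j\delta_{X^j_t},\quad \eta^i_t=\sum_{j\ne i}\sum_{k\in\Z}\delta_{(X^j_t+k)/\epsilon}.
\]
The drift $b_i$ has the same arguments as $a_i$. The matrix $a$ need not be symmetric, $a^{\rm s}$ is its symmetric part, and $(\dv a)_l=\sum_k\partial_ka_{kl}$. The first term of the drift is of order $1/\epsilon$.

The measure $\eta^i$ is the unnormalized fast empirical measure of the other particles, and the coefficients see it within a bounded distance of $X^i/\epsilon$. We let $N\epsilon^d\to\kappa\in(0,\infty)$. A typical particle then has a number of neighbors of order one, and each of them changes its motion at leading order. Our object is the empirical measure of the trajectories, $\mu^N=N^{-1}\sum_i\delta_{X^i}$.

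For weak interactions, large deviations go back to Dawson and G\"artner \cite{DG}; see \cite{BDF} for an approach by stochastic control. Bezemek and Spiliopoulos \cite{BS} added a rapidly oscillating medium. They found that the rate function is that of the homogenized mean field system, and they asked what happens when the coefficients depend on the fast empirical measure. That dependence can go through averages of periodic kernels, as in the model of \cite{DGP} to which they refer, or through the nearby particles. We treat the second case, in which the system is no longer weakly interacting.

Much less is known for local interactions. Density large deviations for systems that are not of gradient type were obtained by Quastel \cite{Q95} and by Bertini, Faggionato and Gabrielli \cite{BFG}, for lattice models that are reversible or weakly driven. The LDP for trajectories was proved by Quastel, Rezakhanlou and Varadhan \cite{QRV} for symmetric simple exclusion. As far as we know, it has been extended only to the zero-range process and to a system of partially reflecting Brownian motions on the circle; see Seo \cite{Seo} and the discussion there. These three models are reversible, and they are of gradient type once labels are forgotten.

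When $\pi\equiv1$, $b=0$, and $a$ is symmetric and translation invariant, \eqref{sde} is the non-gradient model of Giunti, Gu and Mourrat \cite{GGM}. Its bulk diffusion matrix and equilibrium fluctuations are studied in \cite{GGM,GGMN,GMN}, and its hydrodynamic limit is stated as an expectation in \cite{GGMN}.

Our main result, Theorem \ref{ldp}, is the LDP for trajectories for the whole class \eqref{sde}, with matching bounds and an explicit rate function. It assumes neither reversibility, nor a gradient condition, nor uniqueness for the controlled limit equation. It allows deterministic initial configurations with no microscopic regularity. The rate function involves two effective matrices, which coincide in the mean field case and differ in general. The law of large numbers (Theorem \ref{lln}) and the Dawson--G\"artner form (Theorem \ref{dg}) are consequences.

Several ideas in the proof are borrowed. Coloring particles by their past comes from \cite{Q92,Re,QRV}, and the use of entropy production from \cite{GPV}. We read the LDP as a statement about relative entropies, as in \cite{Ma}, and obtain local equilibrium from a logarithmic Sobolev inequality on blocks, in the spirit of \cite{GOVW}. The decomposition of the flux is a form of Varadhan's non-gradient method \cite{Va}, which we use through oscillating test functions \cite{MT}. Two further ingredients make a general theorem possible. The first is the control \eqref{steer}, whose macroscopic effect can be computed exactly at every density, although the system is not reversible. The second is a direct passage between colors and trajectories, which avoids constructing diffusions with singular drifts.

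Section \ref{sec2} contains the assumptions and the controlled limit equation, and Section \ref{sec3} the results. Section \ref{sec4} gives an example, and Section \ref{sec5} relates the rate function to known ones. Section \ref{sec6} identifies the limits of controlled systems. The upper and lower bounds are proved in Sections \ref{sec7} and \ref{sec8}, and Section \ref{sec9} completes the proofs. Section \ref{sec10} lists open problems. The appendices treat the cell problem and the limiting equations.

\section{Notation, Assumptions, and the Controlled Limit Equation}\label{sec2}
Let $\mc X=C([0,1];\T)$, with coordinate process $X$ and natural filtration $(\mc G_t)$. Spaces of measures carry the weak topology, $\mathbb W_1$ is the Wasserstein distance, and $H(\cdot|\cdot)$ is relative entropy. We identify a measure $m$ on $\T$ with its density, and set $\Ent(m)=\int m\log m$ and $\mc I(m)=\int|\nabla m|^2/m$. The latter is $+\infty$ unless $m\in W^{1,1}$. For a matrix $M$ with $M^{\rm s}>0$, write
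\[
|v|_M^2=v\cdot(M^{\rm s})^{-1}v .
\]
The slow variable is $z=(x,\mu)\in\T\times\mc P(\T)$, with the metric $\mathbb W_1$ on the second factor.

Particles will carry colors from a finite set $\mc K$. A configuration $\eta$ is a locally finite counting measure on $\R^d\times\mc K$, and $\eta-k$ is its translate by $-k$. A \emph{field} is a measurable function $g(y,c,\eta)$ with $g(y-k,c,\eta-k)=g(y,c,\eta)$ for $k\in\Z$. Its arguments are the position and color of one particle and the configuration of the others. A field is \emph{local}, of range $R$, if it is bounded and depends only on the points of $\eta$ within distance $R$ of $y$. For particles with positions $x_j$ and colors $c_j$ we write $g_i=g(x_i/\epsilon,c_i,\eta^i)$. If $g$ also depends on $z$, it is evaluated at $(x_i,N^{-1}\sum_j\delta_{x_j})$.

We assume the following throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $1/\epsilon$ is an integer and $N\epsilon^d\to\kappa\in(0,\infty)$.
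\item $\pi$ is smooth, positive and $\Z$-periodic, with $\int_{[0,1]^d}\pi=1$.
\item $a(z,\cdot)\in\R^{d\times d}$ and $b(z,\cdot)\in\R^d$ are local fields of range $R$ that ignore colors. They are $\Lambda$-Lipschitz in $z$, with $|a|,|b|\le\Lambda$ and $v\cdot av\ge\Lambda^{-1}|v|^2$. For each $N$, the $a_i$ are smooth functions of $(x_1,\dots,x_N)$.
\item $\nu_0\in\mc P(\T)$ has a smooth positive density. Either (a) the $X^i_0$ are deterministic and $\mu^N_0\to\nu_0$, or (b) the $X^i_0$ are independent with law $\nu_0$.
\end{enumerate}
By Girsanov's theorem, \eqref{sde} has a unique weak solution, whose law we denote by $\PP$. In case (a), let $I_0(\nu)=0$ if $\nu=\nu_0$ and $I_0(\nu)=\infty$ otherwise. In case (b), let $I_0(\nu)=H(\nu|\nu_0)$.

\subsection{The Cell Problem}
For $r\in[0,\infty)^{\mc K}$, put $|r|=\sum_cr^c$. Let $\mathbf E_r$ be expectation for the Poisson configuration in which color $c$ has intensity $\kappa r^c\pi(y)dy$. Define
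\[
\langle g\rangle_r=\sum_cr^c\int_{[0,1]^d}\mathbf E_r\,g(y,c,\eta)\,\pi(y)\,dy .
\]
Let $\mc H_r$ be the Hilbert space of $\R^d$-valued fields with norm $\|g\|_r=\langle|g|^2\rangle_r^{1/2}$. A field $p=(p^c)$ that depends only on $c$ is called \emph{constant}, and $\bar p=\sum_cr^cp^c/|r|$ is its mean.

We use two classes of test objects, neither of which depends on $r$. Each object depends only on the points in some compact set $K\subset\R^d$.
\begin{itemize}
\item $\mathfrak F$ consists of the functions $F(\eta)$ that are smooth in the positions of any finite number of points, and for which $F$ and $\nabla F(y,c,\eta):=\nabla_yF(\eta+\delta_{(y,c)})$ are bounded.
\item $\mathfrak G$ consists of the bounded measurable $G(y,c,\eta)\in\R^d$ that vanish for $y\notin K$ and have the following property. For all $n$ and all $c_1,\dots,c_n$, the vector field
\[
\pi(y_1)\cdots\pi(y_n)\Big(G\big(y_j,c_j,\textstyle\sum_{l\ne j}\delta_{(y_l,c_l)}\big)\Big)_{j\le n}
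\]
on $\R^{dn}$ is divergence free in the sense of distributions.
\end{itemize}
Write $G^\#=\sum_{k\in\Z}G(y-k,c,\eta-k)$. Let $\pot_r$ and $\sol_r$ be the closures in $\mc H_r$ of $\{(\nabla F)^\#:F\in\mathfrak F\}$ and $\{G^\#:G\in\mathfrak G\}$.

\begin{lem}\label{hodge}
$\sol_r$ is the orthogonal complement of the sum of $\pot_r$ and the constants. A field is orthogonal to $\pot_r$ if and only if it lies in $q/\pi+\sol_r$ for a constant $q$. In that case $q$ is its orthogonal projection on the constants.
\end{lem}

Fix $z$. By the Lax--Milgram lemma, for each constant $p$ there is a unique $\zeta_p$ with
\begin{equation}\label{cell}
\zeta_p\in p+\pot_r,\qquad a\zeta_p\perp\pot_r .
\end{equation}
Let $Ap$ be the orthogonal projection of $a\zeta_p$ on the constants. Then $\langle\zeta_p\cdot a\zeta_p\rangle_r=\langle p\cdot Ap\rangle_r$.

\begin{prop}\label{coef}
There are matrices $D(z,\varrho)$, $S(z,\varrho)$ and a vector $\beta(z,\varrho)$, defined for $\varrho>0$, such that for every $\mc K$ and every $r$ with $|r|=\varrho$,
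\begin{equation}\label{structure}
(Ap)^c=D\bar p+S(p^c-\bar p),\qquad \langle b\cdot\zeta_p\rangle_r=\langle\beta\cdot p\rangle_r .
\end{equation}
All three are bounded, Lipschitz in $z$ uniformly in $\varrho$, and locally Lipschitz in $\varrho$ uniformly in $z$. The matrices $D^{\rm s}$ and $S^{\rm s}$ are uniformly positive definite.
\end{prop}

Both results are proved in Appendix \ref{appA}. The \emph{bulk diffusion matrix} $D$ comes from \eqref{cell} with one color. The \emph{self-diffusion matrix} $S$ comes from two colors $\pm$ of equal density, with $p^\pm=\pm v$. At $\varrho=0$ we set $D=S={\rm Id}$ and $\beta=0$. The adjoint $A^\top$ is given by \eqref{structure} with $D^\top$ and $S^\top$. Along a flow $\rho_t$ of probability densities, these coefficients are always evaluated at $z=(x,\rho_t)$ and $\varrho=\rho_t(x)$.

\subsection{The Controlled Process}
An \emph{admissible system} is a solution of \eqref{sde} with an additional progressively measurable drift $u_i$, on a space with filtration $(\mc F_t)$, with two properties. First,
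\[
\mc U_N:=\E\sum_i\int_0^1|u_i|^2dt<\infty.
\]
Second, for each $s>0$ the law of $(X^1_t,\dots,X^N_t)$ has a density that is bounded uniformly in $t\in[s,1]$. This bound may depend on $N$. The uncontrolled system is admissible by Gaussian heat kernel bounds \cite{Ar}.

We use Girsanov's theorem under finite entropy \cite{Le} in the following form. Suppose that $\Q$ carries an admissible system with control $u$, and let $\Q'=\Q(\cdot\,|\,\Omega')$. Then $\Q'$ carries an admissible system with control $u+u'$, where
\begin{equation}\label{follmer}
H\big(\Q'|_{\mc F_0}\,\big|\,\Q|_{\mc F_0}\big)+\frac12\E^{\Q'}\sum_i\int_0^1|u'_i|^2_{a_i}dt\le-\log\Q(\Omega').
\end{equation}

Formally, a controlled particle obeys in the limit
\begin{equation}\label{limit}
dX_t=\Big[\beta+\tfrac12\dv S-\tfrac12(D-S)^\top\nabla\log\rho_t+w_t\Big]dt+\sqrt{S^{\rm s}}\,dW_t,\qquad\rho_t={\rm Law}(X_t).
\end{equation}
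We give this a meaning by integrating by parts in the martingale problem. For $\theta\in\mc P(\mc X)$ and an event $\Gamma$, put $\rho^\Gamma_t=\theta(\Gamma\cap\{X_t\in\cdot\})$ and $\rho_t=\rho^{\mc X}_t$.

\begin{defi}
A pair $(\theta,w)$ belongs to $\mc V$ if the following hold for all $0<s<t\le1$, $\Gamma\in\mc G_s$ and $\phi\in C^\infty([s,t]\times\T)$.
\begin{enumerate}[label=(V\arabic*)]
\item $w$ is $(\mc G_t)$-progressively measurable and $\E^\theta\int_0^1|w_\tau|^2d\tau<\infty$.
\item $\int_s^1\mc I(\rho^\Gamma_\tau)d\tau<\infty$.
\item $\ell^\Gamma_{s,t}(\phi)=\E^\theta\big[1_\Gamma\int_s^tw_\tau\cdot\nabla\phi(\tau,X_\tau)d\tau\big]$, where
\[
\ell^\Gamma_{s,t}(\phi)=\int\rho^\Gamma\phi\,\Big|_s^t-\int_s^t\!\!\int\Big[\rho^\Gamma(\partial_\tau\phi+\beta\cdot\nabla\phi)-\tfrac12\nabla\rho^\Gamma\cdot S\nabla\phi-\frac{\rho^\Gamma}{2\rho}\nabla\rho\cdot(D-S)\nabla\phi\Big].
\]
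\end{enumerate}
\end{defi}

\section{Statement of the Main Results}\label{sec3}
We begin with the typical behavior.

\begin{theo}\label{lln}
There is a unique $\theta^*\in\mc P(\mc X)$ with initial marginal $\nu_0$ and $(\theta^*,0)\in\mc V$, and $\mu^N\to\theta^*$ in probability, exponentially fast. The marginals of $\theta^*$ form the unique weakly continuous solution of
\begin{equation}\label{hydro}
\partial_t\rho=\tfrac12\dv(D^\top\nabla\rho)-\dv(\rho\beta),\qquad\rho_0=\nu_0,
\end{equation}
with $\int_0^1\mc I(\rho_t)dt<\infty$. In case (b), $(X^1,\dots,X^k)$ converges in law to $(\theta^*)^{\otimes k}$ for every $k$.
\end{theo}
\begin{proof} See Section \ref{sec9}. \end{proof}

For a process $w$, let $\bar w_t=\E^\theta[w_t|X_t]$. The main result is the following.

\begin{theo}\label{ldp}
Under (A1)--(A4), $\mu^N$ satisfies the large deviations principle on $\mc P(\mc X)$ with speed $N$ and good rate function
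\begin{equation}\label{rate}
I(\theta)=I_0(\rho_0)+\inf_{w:(\theta,w)\in\mc V}\frac12\,\E^\theta\int_0^1\Big(|\bar w_t|_D^2+|w_t-\bar w_t|_S^2\Big)dt .
\end{equation}
Here $D$ and $S$ are evaluated at $(X_t,\rho_t,\rho_t(X_t))$, and $\inf\emptyset=\infty$.
\end{theo}
\begin{proof}
Sections \ref{sec7} and \ref{sec8} give the bounds for small balls, and Section \ref{sec9} combines them with exponential tightness.
\end{proof}

The functional $\ell^{\mc X}_{s,t}$ depends only on the flow $\rho$, and $S$ cancels in it.

\begin{theo}\label{dg}
The flows $(\mu^N_t)_{t\in[0,1]}$ satisfy the large deviations principle on $C([0,1];\mc P(\T))$ with speed $N$ and good rate function
\[
J(\rho)=I_0(\rho_0)+\sup_{\phi\in C^\infty([0,1]\times\T)}\Big\{\ell^{\mc X}_{0,1}(\phi)-\frac12\int_0^1\!\!\int\rho\,\nabla\phi\cdot D\nabla\phi\Big\}
\]
if $\int_0^1\mc I(\rho_t)dt<\infty$, and $J(\rho)=\infty$ otherwise.
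\end{theo}
\begin{proof} See Subsection \ref{sec52}. \end{proof}

\begin{remark}
The three theorems also cover the model of \cite{GGM} with merely measurable $a$. Indeed, the proofs apply to any smooth matrices that satisfy the same ellipticity bounds and lie within $1/N$ of the $a_i$ outside a set of measure $e^{-N^2}$. By Lemma \ref{entropy} and the entropy inequality, such a set is negligible wherever Lemma \ref{loceq} is used. For fixed $N$, the diffusions with mollified coefficients converge in law to the divergence form diffusion \cite{St}. If we mollify so finely that the Prokhorov distance is also below $e^{-N^2}$, the two systems are exponentially equivalent.
\end{remark}

\section{Example: Crowding in a rough potential}\label{sec4}
Let $\psi\in C_c^\infty(\R^d)$ be even. Let $\mathfrak a$ be a smooth function, bounded between positive constants, with $\mathfrak a(0)=1$. Give a particle the mobility $\alpha(y,\eta)=\mathfrak a(\sum_{y'\in\eta}\psi(y'-y))$. For smooth periodic $V_1,V_2,V_3$, consider
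\[
dX^i_t=\Big[\tfrac12\nabla_{x_i}\alpha_i-\alpha_i\Big(\nabla V_1(X^i_t)+\tfrac1\epsilon\nabla V_2(X^i_t/\epsilon)+\nabla V_3*\mu^N_t(X^i_t)\Big)\Big]dt+\sqrt{\alpha_i}\,dW^i_t .
\]
This is \eqref{sde} with $a=\alpha\,{\rm Id}$ and $\pi\propto e^{-2V_2}$. For $\alpha\equiv1$ it is the aggregation-diffusion example of \cite{BS}, placed on the torus. Crowding alone separates the two effective matrices.

\begin{prop}\label{example}
Let $V_1=V_2=V_3=0$, and suppose that $g=\mathfrak a\circ\psi-1$ is not identically zero. For each unit vector $v$ there is $c_0>0$ such that, as $\varrho\to0$,
\[
v\cdot Dv=1+\kappa\varrho\int g+O(\varrho^2),\qquad v\cdot Sv\le v\cdot Dv-c_0\varrho+O(\varrho^2).
\]
\end{prop}
\begin{proof}
Take one color and put $\hat\alpha=1+\sum_{y'\in\eta}g(y'-y)$. For $F\in\mathfrak F$, let $\bar F(y_1,y_2)=\mathbf E_\varrho F(\eta+\delta_{y_1}+\delta_{y_2})$. By the Mecke formula and symmetry,
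\[
\langle\hat\alpha v\cdot(\nabla F)^\#\rangle_\varrho=\frac{\kappa\varrho^2}2\iint g(y_2-y_1)\,v\cdot(\nabla_1+\nabla_2)\bar F=0 .
\]
Hence \eqref{cell} gives $\|\zeta_v-v\|^2_\varrho\le C\langle(\alpha-\hat\alpha)^2\rangle_\varrho$. This is $O(\varrho^3)$, because $\alpha\neq\hat\alpha$ requires two neighbors. Thus
$\varrho\,v\cdot Dv=\langle\alpha\rangle_\varrho-\langle\alpha|\zeta_v-v|^2\rangle_\varrho=\varrho+\kappa\varrho^2\int g+O(\varrho^3)$.

Now take colors $c=\pm1$, each of density $\varrho/2$. For odd $\varphi\in C_c^\infty(\R^d)$, put $\xi=c\sum_{(y',-c)\in\eta}\nabla\varphi(y-y')$. This is $(\nabla F)^\#$ for $F=\sum\chi(y_+)\varphi(y_+-y_-)$, where the sum runs over pairs of opposite colors and the integer translates of $\chi\in C_c^\infty$ sum to one. So $\xi\in\pot_r$, by the truncation at the start of Appendix \ref{appA}. Since $a$ is symmetric, \eqref{cell} is a minimization problem, and
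\[
\varrho\,v\cdot Sv\le\langle\alpha|cv+\xi|^2\rangle_r=\langle\alpha\rangle_\varrho+\frac{\kappa\varrho^2}2\int(1+g)\big(2v\cdot\nabla\varphi+|\nabla\varphi|^2\big)+O(\varrho^3).
\]
The last integral is negative for $\varphi=t\,v\cdot\nabla g$ with small $t>0$.
\end{proof}

\section{Connections to Known Rate Functions}\label{sec5}
\subsection{Variational Forms}
Suppose that $a$ and $b$ do not depend on $\eta$. Then the classical periodic corrector solves \eqref{cell}, and $D=S$ is the classical homogenized matrix. The cost in \eqref{rate} becomes $\frac12\E^\theta\int|w|_D^2$, which is the form found in \cite{BDF,BS}. Note that $a$ may depend on both $x$ and $\mu$, and that we need no counterpart of the conditions (B1), (B2) and (C1) of \cite{BS}.

When $D\ne S$, as in Proposition \ref{example}, moving the whole cloud and moving particles through the cloud have different prices. The rate functions of \cite{QRV,Seo} have the same two stages, written as a cost for the density plus a relative entropy.

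\subsection{The Dawson--G\"artner Form}\label{sec52}
The supremum in Theorem \ref{dg} is usually written as
\[
\frac12\int_0^1\big\|\partial_t\rho-\tfrac12\dv(D^\top\nabla\rho)+\dv(\rho\beta)\big\|^2_{-1,\rho D^{\rm s}}\,dt .
\]
It is the functional of \cite{DG}, with coefficients that depend on the value of the density. The mobility $\rho D^{\rm s}$ obeys the Einstein relation, even without reversibility.

\begin{proof}[Proof of Theorem \ref{dg}]
By the contraction principle, the flows satisfy an LDP with a good rate function $\tilde J$, the infimum of $I$ over laws with the given marginals. Let $(\theta,w)\in\mc V$ and $I_0(\rho_0)<\infty$. By Lemma \ref{layer}, (V2) and (V3) with $\Gamma=\mc X$ extend to $s=0$. Young's inequality then gives $J(\rho)\le I_0(\rho_0)+\frac12\E^\theta\int|\bar w|^2_D$. Hence $J\le\tilde J$.

Conversely, let $J(\rho)<\infty$. The Riesz theorem gives $w(t,x)$ with $\ell^{\mc X}_{0,1}(\phi)=\iint\rho\,w\cdot\nabla\phi$ and $J(\rho)=I_0(\rho_0)+\frac12\iint\rho|w|^2_D$. So $\rho$ is a colored flow with a single color, in the sense of Section \ref{sec8}. Apply Lemma \ref{smooth} and Proposition \ref{steering}; the convergence there is uniform in time by Lemma \ref{tight}. By \eqref{change}, every neighborhood of $\rho$ has probability at least $e^{-NJ(\rho)-o(N)}$. Hence $\tilde J\le J$.
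\end{proof}

\section{Limiting Behavior of the Controlled Empirical Measure}\label{sec6}
\subsection{Entropy and Tightness}
Let $\Pi$ be the law of $N$ independent particles, each with position density $\pi(x/\epsilon)$ and a uniform color. For a probability density $f$ with respect to $\Pi$, set
\[
H_N(f)=\int f\log f\,d\Pi,\qquad \mc I_N(f)=\int\sum_i\frac{|\nabla_if|^2}f\,d\Pi .
\]
Cut $\T$ into cubes of side $1/n$. Let $\bar f$ be the conditional expectation of $f$ given the color and the cube of every particle. Under this conditioning $\Pi$ is a product measure, and each factor is a bounded perturbation of the uniform law on a cube. Logarithmic Sobolev inequalities are stable under bounded perturbations and products, so
\begin{equation}\label{lsi}
\int f\log(f/\bar f)\,d\Pi\le Cn^{-2}\,\mc I_N(f),
\end{equation}
with $C$ independent of $N$ and $n$.

\begin{lem}\label{entropy}
Consider an admissible system, a time $s\in(0,1]$ and $\mc F_s$-measurable colors. For $t\ge s$, let $f_t$ be the joint density of positions and colors. Then
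\[
H_N(f_s)+\int_s^1\mc I_N(f_t)dt\le C\big(N\log(2|\mc K|/s)+\mc U_N\big).
\]
\end{lem}
\begin{proof}
Let $L_0=\sum_i(2\pi_i)^{-1}\nabla_i\cdot(\pi_ia_i\nabla_i)$. Let $v_i$ be the conditional expectation of $b_i+u_i$ given the current positions and the colors. By It\^o's formula, $f$ is a bounded distributional solution of $\partial_tf=L_0^*f-\sum_i\pi_i^{-1}\nabla_i\cdot(\pi_ifv_i)$, and $fv\in L^2$. Since $L_0$ has smooth coefficients, duality shows that $f$ is the energy solution, which lies in $L^2_tH^1\cap C_tL^2$. Testing with $\log(f+\delta)$ and letting $\delta\to0$ gives
\begin{equation}\label{prod}
\frac d{dt}H_N(f_t)\le-\frac1{4\Lambda}\mc I_N(f_t)+Ne(t),\qquad e(t)=C+\frac CN\E\sum_i|u_i(t)|^2 .
\end{equation}

First forget the colors, so that \eqref{prod} holds on $(0,1]$, and put $h=H_N(f_t)/N$. We have $\bar f\le(Cn^d)^N$. Choosing $n=\lceil(1+\mc I_N/N)^{1/2}\rceil$ in \eqref{lsi} gives $h\le C+\frac d2\log(1+\mc I_N/N)$. Therefore $k(t)=h(t)-\int_0^t(e+C)$ satisfies $k'\le-C^{-1}\exp(2k/d)$. This implies $k(s)\le\frac d2\log(C/s)$, whatever the initial law.

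Adding the colors at time $s$ raises the entropy by at most $N\log|\mc K|$. It remains to integrate \eqref{prod} over $[s,1]$.
\end{proof}

Let $[X]_{\gamma;s}$ be the $\gamma$-H\"older seminorm on $[s,1]$ of a lift of $X$ to $\R^d$.

\begin{lem}\label{tight}
Every admissible system satisfies $\E\sum_i[X^i]_{1/8;0}\le C(N+\mc U_N)$. Moreover, $\mu^N$ is exponentially tight under $\PP$.
\end{lem}
\begin{proof}
Let $\PP^0$ be the stationary diffusion $\mathbf X=(X^i)$ with generator $L_0$ and marginal $\Pi$. We use Davies' method \cite{Da}. For $\lambda\in\R^{dN}$, the operator $L_\lambda=e^{-\lambda\cdot\mathbf x}L_0e^{\lambda\cdot\mathbf x}$ satisfies, for periodic $g$,
\[
\int gL_\lambda g\,d\Pi=-\frac12\sum_i\int(\nabla_ig-\lambda_ig)\cdot a_i(\nabla_ig+\lambda_ig)\,d\Pi\le C|\lambda|^2\int g^2d\Pi .
\]
By the Markov property, $\E^0\exp(\int\lambda_t\cdot d\mathbf X_t)\le\exp(C\int|\lambda_t|^2dt)$ for deterministic step functions $\lambda_t$.

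Let $M_n(X)$ be the largest absolute increment of a coordinate of $X$ over a dyadic interval of length $2^{-n}$. Summing over the $(2d\,2^n)^N$ choices of an interval, a coordinate and a sign for each particle gives
\[
\E^0\exp\Big(2^{n/2}\sum_iM_n(X^i)\Big)\le e^{CN(n+1)} .
\]
Since $[X]_{1/4;0}\le C\sum_n2^{n/4}M_n(X)$, H\"older's inequality with weights proportional to $2^{-n/4}$ yields $\E^0\exp(C^{-1}\sum_i[X^i]_{1/4;0})\le e^{CN}$.

By Girsanov's theorem, the law of an admissible system on $[s,1]$ has entropy at most $H_N(f_s)+C(N+\mc U_N)$ relative to $\PP^0$. The entropy inequality and Lemma \ref{entropy} give $\E\sum_i[X^i]_{1/4;s}\le C(N\log(2/s)+\mc U_N)$. The first claim follows because $[X]_{1/8;0}\le\sum_{k\ge1}2^{-k/8}[X]_{1/4;2^{-k}}$.

The set $K_L=\{\theta:\E^\theta[X]_{1/8;0}\le L\}$ is compact. Apply the first claim and \eqref{follmer} to $\PP(\cdot\,|\,\mu^N\notin K_L)$. This gives $L\le C(1-N^{-1}\log\PP(\mu^N\notin K_L))$, which is exponential tightness.
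\end{proof}

\subsection{Local Equilibrium}\label{sec62}
For the rest of this section, fix $0<s<t\le1$ and a sequence of admissible systems with $\sup_N\mc U_N/N<\infty$ and $\mc F_s$-measurable colors. Assume that, for all $c$ and all $\tau\in[s,t]$,
\begin{equation}\label{conv}
\frac1N\sum_{i:c_i=c}\delta_{X^i_\tau}\to\rho^c_\tau\quad\text{in probability},
\end{equation}
where $\rho^c$ is deterministic and weakly continuous. Write $\br=(\rho^c)$ and $\rho=\sum_c\rho^c$. Lemma \ref{entropy} and the superadditivity of entropy bound $\Ent(\E\mu^N_\tau)$, so these measures have densities. For a field $g$ that depends on $(\tau,z)$, put
\[
\av g=\int_s^t\!\!\int_{\T}\big\langle g(\tau,(x,\rho_\tau),\cdot)\big\rangle_{\br_\tau(x)}dx\,d\tau .
\]

\begin{lem}\label{loceq}
Let $g(\tau,z,\cdot)$ be a measurable family of local fields with a common bound and range. Suppose that, for each $\tau$, it is continuous in $z$ for the supremum norm. Then $N^{-1}\E\int_s^t\sum_ig_i\,d\tau\to\av g$.
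\end{lem}
\begin{proof}
Let $R'$ be the range. Suppose first that $g$ vanishes when the particle has more than $L$ neighbors within distance $R'$. Fix $\tau$ and $n$. For a particle in the cube $B$ with center $x_B$, replace the slow variable by $(x_B,\rho_\tau)$. The expected error vanishes as $N\to\infty$ and then $n\to\infty$. Call the resulting average $U$.

Moving one particle changes $NU$ by at most a constant $C_L$. Indeed, another particle whose term changes lies within $R'$ of the old or new position and has at most $L+1$ neighbors. A set of diameter $R'$ contains at most $L+2$ such particles. Given the cubes and colors, McDiarmid's inequality therefore bounds the centered log-Laplace transform of $NU$ under $\Pi$, at $\lambda$, by $C_L^2\lambda^2N$. The entropy inequality, optimized in $\lambda$, and \eqref{lsi} give
\[
\Big|\int U(f_\tau-\bar f_\tau)\,d\Pi\Big|\le\frac{CC_L}n\big(\mc I_N(f_\tau)/N\big)^{1/2}.
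\]
By Lemma \ref{entropy}, the time integral of the right side is $O(1/n)$, uniformly in $N$.

The numbers of particles of each color in each cube have the same law under $\bar f_\tau$ as under $f_\tau$. Divided by $N$, they converge in probability to $\int_B\rho^c_\tau$. Under $\bar f_\tau$, the positions are independent given the cubes and colors. By the Poisson approximation of binomial point processes, the fast position modulo $\Z$ of a particle in $B$ and the configuration around it converge in total variation. Their limit law is $\pi(dy)$ times the Poisson law with $r_B=n^d\int_B\br_\tau$. Hence
\[
\int U\bar f_\tau\,d\Pi\to\sum_Bn^{-d}\langle g(\tau,(x_B,\rho_\tau),\cdot)\rangle_{r_B}.
\]
The average $\langle g\rangle_r$ is continuous in $(z,r)$ and bounded by $C|r|$. The cube averages of $\br_\tau$ converge in $L^1$. Letting $n\to\infty$ proves the lemma in this case.

In general, let $1_L$ be the indicator of having at most $L$ neighbors. The lemma holds for $g1_L$ and for $1_L$, and trivially for $1$. The remainder is bounded by $\|g\|_\infty(1-1_L)$, and $\av{1-1_L}\to0$ as $L\to\infty$.
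\end{proof}

\subsection{Identification of the Limit}
A \emph{potential test field} and a \emph{solenoidal test field}, with constant parts $p(\tau,x)$ and $q(\tau,x)$, are finite sums
\begin{equation}\label{test}
\zeta=p+\sum_l\chi_l\,(\nabla F_l)^\#,\qquad\xi=q/\pi+\sum_l\chi_l\,G_l^\#,
\end{equation}
where $F_l\in\mathfrak F$, $G_l\in\mathfrak G$, and the $\chi_l(\tau,x)$ are smooth. The next lemma does not involve the particles, and holds for any flow of densities $\br$ on any time interval.

\begin{lem}\label{approx}
Let $p$ be bounded and measurable, and let $\gamma>0$. There are test fields \eqref{test}, with $q$ smooth, such that $\av{|a\zeta-\xi|^2}\le\gamma^2$. At every $(\tau,x)$ they satisfy
\begin{equation}\label{resid}
\|\zeta-\zeta_p\|_r+\|q-Ap\|_r\le C\|a\zeta-\xi\|_r,\qquad r=\br_\tau(x).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{hodge}, for each $(z,r,p)$ there is a triple $(F,G,q)$ with
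\[
\|a(p+(\nabla F)^\#)-q/\pi-G^\#\|_r<\gamma/2 .
\]
The left side is continuous in $(z,r,p)$. So finitely many triples $(F_l,G_l,q_l)$ serve the compact set where $|r|\le L$ and $|p|\le\|p\|_\infty$. Let $\chi_l$ be the indicators of a corresponding measurable partition of $\{\rho_\tau(x)\le L\}$, and put $q=\sum\chi_lq_l$. The remaining set contributes at most $C\iint_{\rho>L}\rho$, which is small for large $L$. Finally, approximate the $\chi_l$ boundedly and almost everywhere by smooth functions.

For \eqref{resid}, note that $\zeta-\zeta_p\in\pot_r$ is orthogonal to both $a\zeta_p$ and $\xi$. Ellipticity then bounds $\|\zeta-\zeta_p\|_r$. Also, $q-Ap$ is the projection of $\xi-a\zeta_p$ on the constants.
\end{proof}

\begin{prop}\label{ident}
In the setting of Subsection \ref{sec62}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sum_c\int_s^t\mc I(\rho^c_\tau)d\tau$ is bounded by a constant that depends on the sequence only through $s$, $|\mc K|$ and $\sup_N\mc U_N/N$.
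\item For smooth $\phi=(\phi^c)$, define
\[
\ell(\phi)=\sum_c\int\rho^c\phi^c\,\Big|_s^t-\av{\partial_\tau\phi+\beta\cdot\nabla\phi-\tfrac12\nabla\log\br\cdot A\nabla\phi}.
\]
Then $\ell(\phi)\le\frac12\av{\nabla\phi\cdot A\nabla\phi}+\liminf_N\frac1{2N}\E\int_s^t\sum_i|u_i|^2_{a_i}d\tau$.
\item Let $\tilde\zeta,\tilde\xi$ be test fields whose constant parts $\tilde p,\tilde q$ are bounded and continuous in $x$. Put $\hat u=\frac12(a^\top\tilde\zeta+\tilde\xi)$. If $\E\int_s^t\sum_i|u_i-\hat u_i|^2d\tau=o(N)$, then
\[
\ell(\phi)=\tfrac12\av{\tilde p\cdot A\nabla\phi+\tilde q\cdot\nabla\phi}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We first show that every solenoidal test field with smooth $q$ satisfies
\begin{equation}\label{solterm}
\frac1N\int_s^t\!\!\int\sum_i\nabla_if_\tau\cdot\xi_i\,d\Pi\,d\tau\to-\av{\dv q}.
\end{equation}
For the term $q/\pi$, integrate by parts in $x_i$ and apply Lemma \ref{loceq} to $\pi^{-1}\dv q$. Next consider $\chi G^\#$, and let $k$ run over the $\epsilon^{-d}$ points of $\Z/\epsilon^{-1}\Z$. Up to $O(\epsilon)$ in each particle's component, this field is the sum over $k$ of $\chi(\tau,\epsilon k)$ times the translate of $G$ to $k$. For small $\epsilon$, each translate is divergence free with respect to $\Pi$, by the definition of $\mathfrak G$. It therefore contributes zero. The error is $O(\epsilon)$, by the Cauchy--Schwarz inequality and Lemma \ref{entropy}. This proves \eqref{solterm}.

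Taking $\xi=q/\pi$ in \eqref{solterm} and using Cauchy--Schwarz gives $|\av{\dv q}|\le C\av{|q|^2}^{1/2}$. This is (i), by the Riesz theorem. The limit in \eqref{solterm} thus equals $\av{\nabla\log\br\cdot q}$.

Now take $\zeta,\xi$ from Lemma \ref{approx}, with $p=\nabla\phi$ and $\gamma<1$. Let $\eta^N$ be the periodically extended fast configuration of all the particles. Define
\[
\Phi=\frac1N\sum_i\phi^{c_i}(\tau,x_i)+\frac\epsilon N\sum_l\sum_k\chi_l(\tau,\epsilon k)\,F_l(\eta^N-k).
\]
There are $O(N)$ values of $k$. So the second term and its time derivative are $O(\epsilon)$, and $N\nabla_i\Phi=\zeta_i+O(\epsilon)$, uniformly in the configuration. It\^o's formula and an integration by parts give
\[
\E\int_s^t\sum_iu_i\cdot\nabla_i\Phi=\E\Phi\Big|_s^t-\E\int_s^t\Big(\partial_\tau\Phi+\sum_ib_i\cdot\nabla_i\Phi\Big)+\frac12\int_s^t\!\!\int\sum_i\nabla_if_\tau\cdot a_i\nabla_i\Phi\,d\Pi .
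\]
In the last term, replace $a_i\zeta_i$ by $\xi_i$. By Cauchy--Schwarz and Lemmas \ref{entropy} and \ref{loceq}, the limiting error is at most $C\av{|a\zeta-\xi|^2}^{1/2}\le C\gamma$. Then use \eqref{solterm}, and replace $q$ by $A\nabla\phi$ using \eqref{resid} and (i). The term with $b$ tends to $\av{b\cdot\zeta}$, which is $\av{\beta\cdot\nabla\phi}+O(\gamma)$ by \eqref{resid} and \eqref{structure}. We obtain
\begin{equation}\label{key}
\limsup_N\Big|\ell(\phi)-\frac1N\E\int_s^t\sum_iu_i\cdot\zeta_i\,d\tau\Big|\le C\gamma,
\end{equation}
with $C$ independent of $\gamma$.

For (ii), use $u\cdot\zeta\le\frac12|u|_a^2+\frac12\zeta\cdot a\zeta$, Lemma \ref{loceq}, and $\av{\zeta\cdot a\zeta}=\av{\nabla\phi\cdot A\nabla\phi}+O(\gamma)$. For (iii), the average in \eqref{key} tends to $\av{\hat u\cdot\zeta}$. At each $(\tau,x)$, \eqref{cell} and Lemma \ref{hodge} give
\[
\langle\tilde\zeta\cdot a\zeta_p\rangle_r=\langle\tilde p\cdot Ap\rangle_r,\qquad\langle\tilde\xi\cdot\zeta_p\rangle_r=\langle\tilde q\cdot p\rangle_r .
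\]
By \eqref{resid}, $\av{\hat u\cdot\zeta}$ is therefore within $O(\gamma)$ of the claimed value. In both cases, let $\gamma\to0$.
\end{proof}

\section{The Large Deviations Upper Bound}\label{sec7}
Let $B_\delta(\theta)$ be the open ball of radius $\delta$ in $\mc P(\mc X)$. We prove that
\begin{equation}\label{upper}
h:=-\lim_{\delta\to0}\limsup_N\frac1N\log\PP(\mu^N\in B_\delta(\theta))\ge I(\theta).
\end{equation}
We may assume $h<\infty$. Along a subsequence, there are $\delta_N\to0$ such that $\PP(\mu^N\in B_{\delta_N}(\theta))\ge e^{-Nh-o(N)}$. Condition $\PP$ on these events. The resulting systems are admissible, and $\mu^N\to\theta$ under them.

The initial entropy in \eqref{follmer} is at least $NI_0(\rho_0)-o(N)$. In case (a) this holds because $\rho_0=\nu_0$. In case (b) it follows from superadditivity, convexity and lower semicontinuity, which also show that $I_0(\rho_0)\le h$. Hence
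\begin{equation}\label{budget}
\limsup_N\frac1{2N}\E\int_0^1\sum_i|u_i|^2_{a_i}d\tau\le h':=h-I_0(\rho_0).
\end{equation}

Take times $0<t_1<\dots<t_n=1$. For each $m<n$, take a finite partition of $\mc X$ into $\theta$-continuity sets $\Gamma^{m,c}\in\mc G_{t_m}$, and smooth functions $\phi^{m,c}$. These data define a \emph{simple test function} $\phi$, which equals $\phi^{m,c}(\tau,x)$ when $\tau\in[t_m,t_{m+1})$ and $X\in\Gamma^{m,c}$, and vanishes for $\tau<t_1$. Simple test functions form a vector space. The formula
\[
\ell(\phi)=\sum_{m,c}\ell^{\Gamma^{m,c}}_{t_m,t_{m+1}}(\phi^{m,c})
\]
is unchanged by refining the times or the partitions, so it defines a linear functional.

To bound it, give particle $i$ the color $c$ on $[t_m,t_{m+1}]$ if $X^i\in\Gamma^{m,c}$. Then \eqref{conv} holds with $\rho^c=\rho^{\Gamma^{m,c}}$. By Proposition \ref{ident}(i), the terms above are well defined. By \eqref{structure}, their sum over $c$ is the functional in Proposition \ref{ident}(ii). Summing that bound over $m$ and using \eqref{budget}, we find
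\[
\ell(\phi)\le\tfrac12\|\nabla\phi\|_*^2+h',\qquad\|p\|_*^2:=\E^\theta\int_0^1\big(\bar p\cdot D\bar p+(p-\bar p)\cdot S(p-\bar p)\big)d\tau .
\]
Here $\nabla\phi$ is evaluated at $X_\tau$, and $\bar p_\tau=\E^\theta[p_\tau|X_\tau]$. Rescaling $\phi$ gives $|\ell(\phi)|\le\sqrt{2h'}\,\|\nabla\phi\|_*$.

The norm $\|\cdot\|_*$ is an equivalent Hilbert norm on the square integrable progressive processes. So there is such a process $p$ with $\|p\|_*^2\le2h'$ and $\ell(\phi)=(p,\nabla\phi)_*$. Set
\[
w=D^{\rm s}\bar p+S^{\rm s}(p-\bar p).
\]
Then $\ell(\phi)=\E^\theta\int w\cdot\nabla\phi$, and the cost of $w$ in \eqref{rate} is $\frac12\|p\|_*^2\le h'$.

This proves (V2) and (V3) for continuity sets. These form an algebra that generates $\mc G_s$. Given $\Gamma\in\mc G_s$, choose continuity sets $\Gamma_k\in\mc G_s$ with $\theta(\Gamma_k\triangle\Gamma)\to0$. Then $\rho^{\Gamma_k}_\tau\to\rho^\Gamma_\tau$ in $L^1$, uniformly in $\tau\ge s$. By Proposition \ref{ident}(i) with two colors, $\sqrt{\rho^{\Gamma_k}}$ is bounded in $L^2([s,1];H^1)$. Therefore (V2) holds for $\Gamma$, and $\nabla\rho^{\Gamma_k}\to\nabla\rho^\Gamma$ weakly in $L^1$. So (V3) passes to the limit. Hence $(\theta,w)\in\mc V$, and \eqref{upper} follows.

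\section{The Large Deviations Lower Bound}\label{sec8}
We show that, for every $\theta$ and every $\delta>0$,
\begin{equation}\label{lower}
\liminf_N\frac1N\log\PP(\mu^N\in B_\delta(\theta))\ge-I(\theta).
\end{equation}
We will replace $\theta$ by finitely many smooth color densities, steer the particles along them, and use the inequality
\begin{equation}\label{change}
\log\PP(\Omega')\ge-\big(H(\Q|\PP)+\log2\big)/\Q(\Omega').
\end{equation}

\subsection{Colored Flows}
A \emph{finite energy flow} is a pair $(m,j)$, with $m_t\ge0$ weakly continuous, such that
\[
\partial_tm+\dv j=0,\qquad\iint\frac{|j|^2+|\nabla m|^2}m<\infty .
\]
A \emph{colored flow} consists of times $0=t_0<\dots<t_n=1$, finite color sets $\mc K_0,\dots,\mc K_{n-1}$, and a nonzero finite energy flow $(\rho^c,j^c)$ on $[t_m,t_{m+1}]$ for each $c\in\mc K_m$. The set $\mc K_0$ has one element, whose mass is one. For $m\ge1$, each color in $\mc K_m$ has a parent in $\mc K_{m-1}$, and at time $t_m$ the density of a parent is the sum of the densities of its children. Define the control $w$ and the action $\mc A$ by
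\begin{equation}\label{action}
j^c=\rho^c\big(\beta-\tfrac12(A^\top\nabla\log\br)^c+w^c\big),\qquad
\mc A=\frac12\int_0^1\!\!\int\sum_c\rho^c\big(|\bar w|_D^2+|w^c-\bar w|_S^2\big).
\end{equation}
The flow is \emph{regular} if, on each interval of a finite subdivision of time, the $\rho^c$ and $j^c$ are smooth up to the endpoints and $\rho^c>0$.

\begin{lem}\label{smooth}
A colored flow with $I_0(\rho_0)<\infty$ is a limit, weakly in space and uniformly in time, of regular colored flows with the same times, colors and masses. They can be chosen so that the upper limit of $I_0+\mc A$ is at most its value for the given flow.
\end{lem}
\begin{proof}
Convolve every $\rho^c$ and $j^c$ in space with the heat kernel $h_\delta$. This preserves the continuity equations and the splitting relations. The integrand of $\mc A$ is a quadratic form in the quantities $\sqrt{\rho^c}$, $j^c/\sqrt{\rho^c}$ and $\nabla\rho^c/\sqrt{\rho^c}$. These converge in $L^2$ as $\delta\to0$, by Lemma \ref{moll}. The coefficients of the form are built from $D,S,\beta$ and $\sqrt{\rho^c\rho^{c'}}/\rho$. They are bounded, and they converge almost everywhere on $\{\rho>0\}$. So the actions converge.

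In case (b), $\limsup I_0(h_\delta*\rho_0)\le I_0(\rho_0)$, because convolution lowers $\Ent$ and $\log\nu_0$ is continuous. In case (a) we must restore the initial value. We follow $h_t*\nu_0$ for $t\in[0,\delta]$, at cost $O(\delta)$. We then run the first piece of the convolved flow on $[\delta,t_1]$, by an affine change of time. This changes the action by $o(1)$.

Finally, fix $\delta$ and a fine time grid that contains the $t_m$. Replace each $\rho^c$ by its piecewise linear interpolation, and $j^c$ by its averages over the grid intervals. The new flow is regular. As the mesh vanishes, $\rho^c$ and $\nabla\rho^c$ converge uniformly and $j^c$ converges in $L^2$, while $\rho^c$ stays bounded below. So the actions converge again.
\end{proof}

\subsection{Steering the Particles}
\begin{prop}\label{steering}
Let $\tilde\br$ be a regular colored flow with $I_0(\tilde\rho_0)<\infty$ and action $\mc A$, and let $\gamma_0>0$. On an extension of the probability space there are laws $\Q_N$ carrying admissible systems with colors, in which each particle passes from a parent color to a child color at each $t_m$. They satisfy \eqref{conv} with limit $\tilde\br$ on every $[t_m,t_{m+1}]$, and
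\[
\limsup_N\frac1NH(\Q_N|\PP)\le I_0(\tilde\rho_0)+\mc A+\gamma_0,\qquad\mc U_N\le CH(\Q_N|\PP).
\]
\end{prop}
\begin{proof}
At time $t_m$, a particle of color $c$ at $x$ takes the child color $c'$ with probability $\tilde\rho^{c'}_{t_m}(x)/\tilde\rho^c_{t_m}(x)$. We use independent uniform variables for these choices and include them in $\mc F_0$.

Let $\tilde A$ and $w$ be the operator $A$ and the control along $\tilde\br$. Put
\[
\tilde p=2(\tilde A+\tilde A^\top)^{-1}w,\qquad\tilde q=\tilde A\tilde p .
\]
These are bounded and continuous in $x$. On each time interval, apply Lemma \ref{approx} to $\tilde\br$ and $\tilde p$. By \eqref{resid}, we may replace the constant part of the solenoidal field by $\tilde q$. This gives test fields $\tilde\zeta,\tilde\xi$ with constant parts $\tilde p,\tilde q$, such that $\av{|a\tilde\zeta-\tilde\xi|^2}\le C\gamma^2$ along $\tilde\br$. Let $\Q_N$ be the Girsanov transform of $\PP$ with the bounded control
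\begin{equation}\label{steer}
u_i=\tfrac12\big(a_i^\top\tilde\zeta_i+\tilde\xi_i\big).
\end{equation}
In case (b), also change the initial law to $\tilde\rho_0^{\otimes N}$. On each interval, given the colors, the system is a diffusion with bounded drift. So it is admissible.

\emph{The limit.} Let $\vartheta^N\in\mc P(\mc X\times\mc K_{n-1})$ be the empirical measure of trajectories and final colors. The final color determines the earlier ones. By Lemma \ref{tight}, the laws of $\vartheta^N$ are tight. Let $\vartheta$ be a point in the support of a subsequential limit law, and let $\br$ be its colored marginals. We claim that $\br=\tilde\br$.

Certainly $\rho_0=\tilde\rho_0$. For a child $c'$ of $c$ we also have
\begin{equation}\label{split}
\rho^{c'}_{t_m}=(\tilde\rho^{c'}_{t_m}/\tilde\rho^c_{t_m})\,\rho^c_{t_m}.
\end{equation}
Indeed, the difference of the two sides, tested against a continuous function, is continuous in $\vartheta$, and its value at $\vartheta^N$ has mean square $O(1/N)$.

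Since $\vartheta$ is in the support, we can condition $\Q_N$, along the subsequence, on events of probability at least $1/N$ that force $\vartheta^N\to\vartheta$. By \eqref{follmer}, this adds a control $u'$ with $\E\int\sum_i|u_i'|^2=O(\log N)$. So Proposition \ref{ident}(iii) applies to the conditioned systems. Away from time zero, it shows that
\begin{equation}\label{tilted}
\partial_t\rho^c+\dv(\rho^cV^c[\br])=0,\qquad V[\br]=\beta-\tfrac12A^\top(\nabla\log\br-\tilde p)+\tfrac12\tilde q,
\end{equation}
where $A$ and $\beta$ are evaluated along $\br$. This equation does not depend on $\gamma$. Proposition \ref{ident}(i) gives finite energy away from time zero, and Lemma \ref{layer} extends it to time zero. The target $\tilde\br$ also solves \eqref{tilted}, because $\frac12(\tilde A^\top\tilde p+\tilde q)=w$. Lemma \ref{ws} and \eqref{split} now give $\br=\tilde\br$, one interval after another. Since $\vartheta$ was arbitrary, \eqref{conv} holds under $\Q_N$.

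\emph{The cost.} By Girsanov's theorem,
\[
\frac1NH(\Q_N|\PP)=I_0(\tilde\rho_0)+\frac1{2N}\E\int_0^1\sum_i|u_i|^2_{a_i}dt .
\]
We may now use Lemma \ref{loceq} along $\tilde\br$; times near zero are negligible because $u$ is bounded. Since $u=a^{\rm s}\tilde\zeta+\frac12(\tilde\xi-a\tilde\zeta)$, each interval contributes in the limit
\[
\tfrac12\av{|u|_a^2}=\tfrac12\av{\tilde\zeta\cdot a\tilde\zeta}+O(\gamma)=\tfrac12\av{\tilde p\cdot\tilde A\tilde p}+O(\gamma).
\]
These terms add up to $\mc A+O(\gamma)$. Choose $\gamma$ small.
\end{proof}

\subsection{From Colors to Trajectories}
Let $I(\theta)<\infty$ and $\gamma\in(0,1)$. Choose $w$ within $\gamma$ of the infimum in \eqref{rate}. Fix $n\ge2$, put $t_m=m/n$, and cut $\T$ into cubes of side $1/n$. A color $c\in\mc K_m$ is a sequence of cubes $(B_1,\dots,B_m)$ for which
\[
\Gamma^c=\{X_{t_1}\in B_1,\dots,X_{t_m}\in B_m\}
\]
has positive $\theta$-measure. By (V2), (V3) and Lemma \ref{layer}, the $\rho^c=\rho^{\Gamma^c}$ form a colored flow. Its control is $w^c(t,x)=\E^\theta[w_t\,|\,X_t=x,\Gamma^c]$, whose mean over the colors is $\bar w_t$. By Jensen's inequality, $I_0(\rho_0)+\mc A\le I(\theta)+\gamma$.

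Use Lemma \ref{smooth} to choose a regular flow $\tilde\br$ with $I_0+\mc A\le I(\theta)+2\gamma$ and
\[
\sum_{m=1}^{n-1}\sum_{c\in\mc K_m}\int{\rm dist}(x,B_m)\,\tilde\rho^c_{t_m}(x)\,dx\le\frac1n .
\]
This is possible because the sum vanishes for $\br$. Let $\Q_N$ be given by Proposition \ref{steering} with $\gamma_0=\gamma$.

Under $\Q_N$, the fraction of particles with final color $c$ tends to $\theta(\Gamma^c)$. Given the particle system, we can therefore couple a uniformly chosen trajectory $X'$ with $X\sim\theta$ so that, with probability tending to one, $X\in\Gamma^c$ for the final color $c$ of $X'$. On this event,
\[
\sup_t{\rm dist}(X_t,X'_t)\le\frac{\sqrt d}n+\sum_m{\rm dist}(X'_{t_m},B_m)+\omega_{1/n}(X)+n^{-1/8}[X']_{1/8;0},
\]
where $\omega$ is the modulus of continuity. Lemma \ref{tight} gives
\[
\limsup_N\E^{\Q_N}\mathbb W_1(\mu^N,\theta)\le\frac{\sqrt d+1}n+\E^\theta\omega_{1/n}(X)+Cn^{-1/8}(I(\theta)+3),
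\]
with $C$ independent of $n$. For large $n$, it follows that $\liminf_N\Q_N(\mu^N\in B_\delta(\theta))\ge1-\gamma$. By \eqref{change}, the left side of \eqref{lower} is at least $-(I(\theta)+3\gamma)/(1-\gamma)$. Letting $\gamma\to0$ proves \eqref{lower}.

\section{Compactness of Level Sets and the Law of Large Numbers}\label{sec9}
\begin{proof}[Proof of Theorem \ref{ldp}]
By \eqref{upper} and \eqref{lower}, the upper and lower exponential rates of shrinking balls around $\theta$ both equal $-I(\theta)$. So $I$ is lower semicontinuous and the weak LDP holds \cite[Theorem 4.1.11]{DZ}. Exponential tightness (Lemma \ref{tight}) gives the full LDP and the compactness of the level sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
The good rate function $I$ has a zero. Its zeros are exactly the $\theta$ with $\rho_0=\nu_0$ and $(\theta,0)\in\mc V$, because (V3) is stable under $L^2$ limits of $w$. By Lemma \ref{layer}, the marginals of a zero solve \eqref{hydro} with $\int_0^1\mc I(\rho_t)dt<\infty$.

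Let $\rho$ be any such solution, and freeze $D$ and $\beta$ as bounded measurable functions of $(t,x)$. The resulting linear equation has an energy solution with initial value $\nu_0$. It is bounded between positive constants \cite{Ar} and H\"older continuous up to time zero \cite[Chapter VI]{Li}. By Lemma \ref{linear}, it equals $\rho$. The frozen coefficients are therefore H\"older continuous, so $\nabla\rho$ is bounded, by the Schauder estimate in divergence form \cite[Chapter IV]{Li}. For two solutions $\rho,\rho'$, Proposition \ref{coef} and the energy estimate now give $\frac d{dt}\|\rho-\rho'\|_{L^2}^2\le C\|\rho-\rho'\|^2_{L^2}$. Hence $\rho=\rho'$.

For $\Gamma\in\mc G_s$, (V3) says that $\rho^\Gamma$ solves \eqref{lin} with $M=S$ and $v=\beta-\frac12(D-S)^\top\nabla\log\rho$. By Lemma \ref{linear}, $\rho^\Gamma_s$ determines $\rho^\Gamma_t$ for $t\ge s$. By induction, the finite-dimensional distributions of $\theta$ at positive times are determined. So $I$ has a unique zero $\theta^*$, and the LDP gives exponentially fast convergence to it. In case (b) the particles are exchangeable, which gives the last assertion.
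\end{proof}

\section{Conclusions and Future Work}\label{sec10}
When particles interact at the scale of the medium, their large deviations are no longer those of a homogenized mean field system. They are described by two matrices, both obtained from the cell problem \eqref{cell}.

The proof uses uniform ellipticity, and it uses the fact that the singular part of the dynamics preserves a product measure. It does not cover hard cores, pair potentials of range $\epsilon$, or the periodic kernels with several steady states of \cite{DGP}. For pair potentials, a first step would be a version of Lemma \ref{hodge} for Gibbs measures. Other natural questions are singular initial profiles and exit times from metastable states.

\appendix
\section{On the Cell Problem}\label{appA}
The bounds in the definitions of $\mathfrak F$ and $\mathfrak G$ may be relaxed to polynomial bounds in the number of points in $K$, without changing $\pot_r$ or $\sol_r$. To see this, take $0\le\psi\in C_c^\infty(\R^d)$ equal to one near $K$, and $\chi\in C_c^\infty(\R)$ equal to one near zero. Then $F\chi(\eta(\psi)/L)\in\mathfrak F$. Also $G\chi((1+\eta(\psi))/L)\in\mathfrak G$, because the cutoff does not change when a particle moves near $K$. The periodized fields converge in $\mc H_r$ as $L\to\infty$.

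The next proof reduces Varadhan's closed forms problem to Fourier analysis with finitely many particles. Savu \cite{Sa} used a related reduction for Gaussian lattice models.

\begin{proof}[Proof of Lemma \ref{hodge}]
Discard the colors with $r^c=0$, and write $e=(y,c)$.

\emph{Orthogonality.} Let $G\in\mathfrak G$ and $\xi=p+(\nabla F)^\#$. By periodicity and the Mecke formula,
\[
\kappa\langle G^\#\cdot\xi\rangle_r=\mathbf E_r\sum_{e\in\eta}(G\cdot\xi)(e,\eta-\delta_e).
\]
The sum depends only on the points in a large open ball $B\supset K$. Condition on their number and colors. For $y_j\in K$, the value of $\xi$ at the $j$th point is $\nabla_jU$, for one smooth function $U$ of these points. Test the divergence condition on $G$ with $U\prod_l\psi_k(y_l)$, where $\psi_k\in C_c^\infty(B)$ equals one near $K$ and increases to $1_B$. Derivatives of $\psi_k$ do not contribute, so the conditional expectation is zero.

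\emph{Completeness.} Let $\xi\in\mc H_r$ be orthogonal to the constants, to $\pot_r$ and to $\sol_r$. Define
\[
\xi_n(e_1;e_2,\dots,e_n)=\mathbf E_r\,\xi(e_1,\eta+\delta_{e_2}+\dots+\delta_{e_n}).
\]
We use the Fock space identity \cite[Theorem 18.6]{LP}. It states that a square integrable Poisson functional $g$ satisfies $\mathbf Eg^2=\sum_{k\ge0}\|T_kg\|^2/k!$, where
\[
T_kg(e_1,\dots,e_k)=\sum_{P\subset\{1,\dots,k\}}(-1)^{k-|P|}\,\mathbf Eg\Big(\eta+\sum_{j\in P}\delta_{e_j}\Big)
\]
and the norm is that of $L^2$ for the $k$th power of the intensity. It is thus enough to prove $\xi_n=0$ for all $n$. Suppose that $\xi_k=0$ for $k<n$. Then $\xi_n(e_1;\cdot)=T_{n-1}\xi(e_1,\cdot)$, so $\xi_n$ is square integrable over $\{y_1\in[0,1]^d\}$.

Fix colors $c_1,\dots,c_n$, and let $V=(\xi_n(e_j;(e_l)_{l\ne j}))_{j\le n}$. This is a square integrable vector field on the flat cylinder $\mc C=\R^{dn}/\Z$, where $\Z$ acts diagonally. Given $\varphi\in C_c^\infty(\R^{dn};\R^{dn})$, let $\varphi$ act on every ordered $n$-tuple of distinct points with these colors. Let $G_\varphi(e,\eta)$ be the total vector that the point $e$ receives in the configuration $\eta+\delta_e$. The multivariate Mecke formula gives
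\[
\langle G_\varphi^\#\cdot\xi\rangle_r=\kappa^{n-1}\prod_jr^{c_j}\int_{\R^{dn}}\varphi\cdot V\,\pi^{\otimes n}.
\]
If $\pi^{\otimes n}\varphi$ is divergence free, then $G_\varphi^\#\in\sol_r$. Hence $V$ is curl free. If $\varphi=\nabla U$ with $U\in C_c^\infty$, then $G_\varphi=\nabla F$, where $F$ is the sum of $U$ over the same tuples. Hence $\dv(\pi^{\otimes n}V)=0$.

Let $n\ge2$. The Fourier transform of $V$ on $\mc C$ is parallel to the frequency, and the zero frequency is a null set because $\mc C$ is not compact. So $V$ is an $L^2$ limit of gradients of functions in $C_c^\infty(\mc C)$. The divergence condition then gives $\int_{\mc C}\pi^{\otimes n}|V|^2=0$. For $n=1$, $V$ is a constant plus a periodic gradient, and orthogonality to the constants gives the same conclusion. Hence $\xi=0$.

Finally, $q/\pi\perp\pot_r$, because $\int_{\R^d}\nabla_yF(\eta+\delta_{(y,c)})dy=0$. Its projection on the constants is $q$. So the second assertion follows from the first.
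\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
\emph{Bounds.} From \eqref{cell}, $\|\zeta_p\|_r\le\Lambda^2\|p\|_r$. Since $\langle\zeta_p\cdot p/\pi\rangle_r=\|p\|_r^2$, also $\|\zeta_p\|_r\ge(\min\pi)\|p\|_r$. So $A$ is bounded and coercive, uniformly in $z$, $\mc K$ and $r$. Subtracting the cell problems at $z$ and $z'$ gives $\|\zeta_p(z)-\zeta_p(z')\|_r\le C\,{\rm dist}(z,z')\|p\|_r$. Once \eqref{structure} is known, these estimates give all the claims except regularity in $\varrho$.

\emph{Structure.} Merging colors sends a Poisson configuration to a Poisson configuration. Pulling a field back along a merging map is an isometry. It preserves $\pot$, $\sol$ and the constants, and it commutes with multiplication by $a$. By Lemma \ref{hodge}, it therefore commutes with $p\mapsto\zeta_p$ and with $A$.

Fix $z$ and $\varrho$. Define $D$ by $Av=Dv$ for one color. Let $P$ be a set of colors that carries a fraction $\lambda\in(0,1)$ of the mass. By merging, $A(v1_P)$ takes a value $M(\lambda)v$ outside $P$, where the matrix $M(\lambda)$ depends only on $\lambda$. Three colors and linearity give $M(\lambda+\lambda')=M(\lambda)+M(\lambda')$ for $\lambda+\lambda'<1$. Since $M$ is bounded on $(0,\frac12]$, we have $M(\lambda)=\lambda M_1$. On $P$, the value of $A(v1_P)$ is then $Dv-(1-\lambda)M_1v$. This is the first formula in \eqref{structure}, with $S=D-M_1$. In the same way, $\langle b\cdot\zeta_{v1_P}\rangle_r$ is a bounded additive function of $\lambda$, which gives the second formula.

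\emph{Dependence on $\varrho$.} We add a few particles, as in \cite{GGMN}. Let $\varrho=|r|$ lie in a compact subset of $(0,\infty)$, and let $|p^c|,|q^c|\le1$. Write $\zeta=\zeta_p$, and let $\xi\in q+\pot_r$ solve $a^\top\xi+b\perp\pot_r$. For $\mc E(\xi,\zeta)=\langle\xi\cdot a\zeta+b\cdot\zeta\rangle_r$ and $g,g'\in\pot_r$, we have
\begin{equation}\label{saddle}
\mc E(\xi,\zeta)=\langle q\cdot Ap+\beta\cdot p\rangle_r,\qquad\mc E(\xi+g,\zeta+g')=\mc E(\xi,\zeta)+\langle g\cdot ag'\rangle_r .
\end{equation}
Add a new color of density $h\le1$, on which $p=q=0$, and use primes for the enlarged system. Extend an old field $g$ to a field $\hat g$ that ignores the new particles and vanishes on them. This isometry preserves $\pot$ and $\sol$. By Lemma \ref{hodge}, it also preserves orthogonality to $\pot$.

At an old particle, $a$ and $b$ change only if a new particle lies within distance $R$. Given the old configuration, this has probability $O(h)$. So $\hat\zeta$ and $\hat\xi$ solve the enlarged cell problems up to fluxes of squared norm $O(h)$. Ellipticity gives $\|\hat\zeta-\zeta'\|^2+\|\hat\xi-\xi'\|^2=O(h)$. For the same reason, $\mc E'(\hat\xi,\hat\zeta)=\mc E(\xi,\zeta)+O(h)$. By \eqref{saddle} for the enlarged system, $\langle q\cdot Ap+\beta\cdot p\rangle$ changes by $O(h)$.

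Now use \eqref{structure} with two old colors of equal density. The choice $q=0$, $p^\pm=v$ gives $|\beta(\varrho+h)-\beta(\varrho)|\le Ch$. The choice $p^\pm=\pm v$, $q^\pm=\pm v'$ gives the same bound for $S$. The choice $p^\pm=v$, $q^\pm=v'$ gives it for $D$.
\end{proof}

\section{On the Limiting Equations}\label{appB}
\begin{lem}\label{moll}
Let $m\ge0$ and $j$ be integrable on $[s,t]\times\T$, with $\iint|j|^2/m<\infty$. Then $h_\delta*j/\sqrt{h_\delta*m}\to j/\sqrt m$ in $L^2$, with the convention $0/0=0$. If $(m,j)$ is a finite energy flow, then $\Ent(m_\tau)$ is finite at all times, and
\begin{equation}\label{chain}
\Ent(m_t)-\Ent(m_s)=\int_s^t\!\!\int\frac{j\cdot\nabla m}m .
\end{equation}
\end{lem}
\begin{proof}
By Cauchy--Schwarz, $|h_\delta*j|^2/h_\delta*m\le h_\delta*(|j|^2/m)$. The right side converges in $L^1$ and almost everywhere. This gives uniform integrability, and convergence to zero on $\{m=0\}$. Convergence almost everywhere on $\{m>0\}$ is clear. This proves the first claim.

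The identity \eqref{chain} holds for the convolved flow, on any subinterval. Pass to the limit using the first claim for $j$ and $\nabla m$, and $\Ent(h_\delta*m)\uparrow\Ent(m)$. The entropy is finite at almost every time by the logarithmic Sobolev inequality, and hence at every time.
\end{proof}

In the next two lemmas, $M(t,x)$ is bounded, measurable and uniformly elliptic. We consider weakly continuous nonnegative solutions of
\begin{equation}\label{lin}
\partial_tm=\tfrac12\dv(M^\top\nabla m)-\dv(mv),\qquad\iint m|v|^2<\infty .
\end{equation}

\begin{lem}\label{layer}
Let $m\in C([0,T];\mc P(\T))$ solve \eqref{lin} on $(0,T]$. If $\Ent(m_0)<\infty$ and $\int_s^T\mc I(m_t)dt<\infty$ for all $s>0$, then $\int_0^T\mc I(m_t)dt<\infty$. In particular, the equation holds on $[0,T]$.
\end{lem}
\begin{proof}
By \eqref{chain}, $\int_t^T\mc I(m_\tau)d\tau\le C\Ent(m_t)+C\iint m|v|^2$. So it suffices to bound $\Ent(m_t)$ uniformly in $t>0$.

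Fix $t$ and a smooth $\phi$. Take smooth $M_k\to M$ almost everywhere, with the same bounds. Let $g^k$ solve $\partial_\tau g^k+\frac12\dv(M_k\nabla g^k)=0$ with $g^k_t=e^\phi$, and put $\psi=\log g^k$. Then
\begin{align*}
\frac d{d\tau}\int m\psi&=\int\Big(\tfrac12\nabla m\cdot(M_k-M)\nabla\psi-\tfrac12m\nabla\psi\cdot M_k\nabla\psi+mv\cdot\nabla\psi\Big)\\
&\le C\int\Big(m|v|^2+|M_k-M|^2\frac{|\nabla m|^2}m\Big).
\end{align*}
Integrate over $[s,t]$. For fixed $s>0$, the last term vanishes as $k\to\infty$.

By the maximum principle and the De Giorgi--Nash estimate, the functions $\log g^k_s$ with $s\le t/2$ are uniformly bounded and equicontinuous. Hence $\int(m_s-m_0)\log g^k_s\to0$ as $s\to0$, uniformly in $k$. Since $\int g^k_s=\int e^\phi$, the entropy inequality gives $\int m_0\log g^k_s\le\Ent(m_0)+\log\int e^\phi$. Therefore
\[
\int m_t\phi-\log\int e^\phi\le\Ent(m_0)+C\iint m|v|^2 .
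\]
The supremum of the left side over $\phi$ is $\Ent(m_t)$.
\end{proof}

\begin{lem}\label{linear}
Two solutions $m,m'$ of \eqref{lin} with the same initial value and with $\int(\mc I(m_t)+\mc I(m'_t))dt<\infty$ are equal.
\end{lem}
\begin{proof}
Apply \eqref{chain} to each term of $\Ent(m)+\Ent(m')-2\Ent(\frac{m+m'}2)$. The terms with $v$ cancel by linearity. The others have a nonpositive sum, by the convexity of $(m,\nabla m)\mapsto\nabla m\cdot M\nabla m/m$. So this nonnegative quantity stays zero, and strict convexity gives $m=m'$.
\end{proof}

\begin{lem}\label{ws}
Let $\tilde p,\tilde q$ be bounded. Let $\br$ and $\tilde\br$ be finite energy solutions of \eqref{tilted} with the same initial value. If $\tilde\br$ is regular, then $\br=\tilde\br$.
\end{lem}
\begin{proof}
Put $\mc R(t)=\sum_c\int\rho^c\log(\rho^c/\tilde\rho^c)$ and $Y^c=\nabla\log(\rho^c/\tilde\rho^c)$. Using \eqref{chain} and testing the equation with $\log\tilde\rho^c$, we find
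\[
\mc R'=\sum_c\int\rho^c\,Y^c\cdot\big(V^c[\br]-V^c[\tilde\br]\big).
\]
We have $V[\br]-V[\tilde\br]=-\frac12A^\top Y+\Delta$, where
\[
\Delta=\beta-\tilde\beta-\tfrac12(A^\top-\tilde A^\top)(\nabla\log\tilde\br-\tilde p).
\]
The values of $\tilde\br$ lie in a compact subset of $(0,\infty)^{\mc K}$. So \eqref{structure} and Proposition \ref{coef} give
\[
|\Delta^c|\le C\min(1,|\br-\tilde\br|)+C\,\mathbb W_1(\rho_t,\tilde\rho_t).
\]
By coercivity of $A$, $\mc R'\le C\sum_c\int\rho^c|\Delta^c|^2$. Considering bounded and large values of $\rho$ separately shows that
\[
\rho\min(1,|\br-\tilde\br|^2)\le C\sum_c\big(\sqrt{\rho^c}-\sqrt{\tilde\rho^c}\big)^2 .
\]
The integral of the right side is at most $C\mc R$. Also $\mathbb W_1(\rho_t,\tilde\rho_t)^2\le C\mc R$, by Pinsker's inequality. Thus $\mc R'\le C\mc R$, and Gronwall's lemma gives $\mc R\equiv0$.
\end{proof}

\end{document}
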